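# Provable Consistency and Affine Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an arithmetic without contraction that proves its own consistency. Its theorems are true, it proves addition and multiplication total, it has an induction rule for all formulas, and restoring contraction turns it into Peano Arithmetic. Its provability predicate satisfies the three Hilbert–Bernays–Löb conditions, the diagonal lemma holds, and none of its axioms refers to the theory itself. This solves a problem left by Beklemishev and Shamkanov, who traced Gödel's second incompleteness theorem to contraction but had no mathematical theory in which it fails for that reason.

The design comes from Atkey's type theory for polynomial time. Numbers may be mentioned freely in an erased classical fragment, but must be paid for, bit by bit, when they are used as witnesses. We prove soundness by assigning potentials to formulas. The theory can repeat this proof for any derivation it is handed, because a derivation is always longer than the amount it spends.

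## 1 Introduction

Gödel's second incompleteness theorem is commonly summarised as a limit on self-knowledge: a theory that can do some arithmetic, and knows the basic facts about its own proofs, cannot prove that it is consistent. The summary omits an assumption about resources. Gödel's argument takes a hypothetical proof and uses it twice, once as a proof and once as data.

Beklemishev and Shamkanov [2016] made this precise. They showed that the argument relies on contraction for statements of the form "$A$ is provable", and built a contraction-free propositional modal system in which the formalised version of the theorem fails. That system contains no arithmetic and does not prove its own consistency. They left open the problem of finding a mathematical theory, based on a weak logic, for which the theorem fails. The obstacle is that arithmetic tends to bring back exactly the contractions that Gödel needs.

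Some classical theories do prove their own consistency [Willard 2001; Pakhomov 2019], but they give up a great deal. Those that do so for proofs with modus ponens cannot prove that every number has a successor. Being classical, none can have both the usual derivability conditions and the diagonal lemma.

We solve the problem with an idea from implicit computational complexity. Atkey [2024] combines an erased fragment, where reasoning is unrestricted, with an affine fragment, where constructing data costs tokens. He bounds the running time of programs by giving each one a potential. We apply the same discipline to the numbers that code proofs. Joining two proofs, or quoting one, then costs a constant number of tokens, so the derivability conditions survive. Copying a proof costs as much as the proof, so Gödel's argument does not.

### 1.1 Contributions and Content

1. We define *Quantitative Arithmetic*, $\mathsf{QA}$, in Section 3. It has a classical fragment for specifications and an affine fragment in which witnesses are resources.
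2. In Section 4 we show that $\mathsf{QA}$ proves the axioms of Robinson's arithmetic, and that contraction is all that separates it from Peano Arithmetic. We also prove the derivability conditions and the diagonal lemma.
3. We give a model of potentials in Section 5, and use it inside $\mathsf{QA}$ in Section 6 to prove that $\mathsf{QA}$ is consistent (Theorem 6.2). If a self-referential axiom is allowed, the theory can also contain all the $\Pi_1$ theorems of any consistent theory, such as ZFC (Theorem 6.3).

Section 2 reviews Gödel's argument in affine logic. Section 7 discusses related work and the limits of the result.

## 2 Affine Logic and Incompleteness

### 2.1 Affine Logic

We use an implication $\multimap$, associating to the right, and a constant $\bot$. Put $\neg A = A\multimap\bot$ and $A\otimes B=\neg(A\multimap\neg B)$. Classical affine logic has modus ponens and four axioms:

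$$
\begin{array}{ll}
\text{(L1)}\ \ (A\multimap B)\multimap(B\multimap C)\multimap A\multimap C \qquad & \text{(L3)}\ \ A\multimap B\multimap A\\
\text{(L2)}\ \ (A\multimap B\multimap C)\multimap B\multimap A\multimap C & \text{(L4)}\ \ \neg\neg A\multimap A
\end{array}
$$

We write $A_1,\dots,A_n\vdash B$ when $A_1\multimap\cdots\multimap A_n\multimap B$ is a theorem. Hypotheses can be reordered, discarded, cut, and packed together with $\otimes$, but each can be used at most once. Adding *contraction*, $(A\multimap A\multimap B)\multimap A\multimap B$, gives classical logic.

### 2.2 Where Gödel Uses Contraction

The *derivability conditions* on an operator $\Box$ are the following, for all sentences $A$ and $B$:

- **(D1)** if $\vdash A$ then $\vdash\Box A$;
- **(D2)** $\Box(A\multimap B),\ \Box A\vdash\Box B$;
- **(D3)** $\Box A\vdash\Box\Box A$.

The next observation is in substance that of Beklemishev and Shamkanov.

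**Proposition 2.1.** *Suppose a theory over affine logic satisfies (D1)–(D3) and has a sentence $G$ provably equivalent to $\neg\Box G$. Then $\Box G,\Box G\vdash\Box\bot$. If also $\Box G\vdash\Box G\otimes\Box G$ and $\vdash\neg\Box\bot$, then the theory is inconsistent.*

*Proof.* From $\vdash G\multimap\Box G\multimap\bot$, conditions (D1) and (D2) give $\Box G,\Box\Box G\vdash\Box\bot$. Now apply (D3). The further assumptions give $\vdash\neg\Box G$. Hence $\vdash G$, and so $\vdash\Box G$ by (D1). ∎

### 2.3 Paying for Witnesses

Deleting contraction from the propositional logic is not enough. In arithmetic, $\Box A$ has the form $\exists p\,\mathrm{Prf}(p,\ulcorner A\urcorner)$, where $\mathrm{Prf}$ is decidable and so can be duplicated. With the usual quantifier rules we can unpack the witness $p$ once and repack it twice, and Proposition 2.1 applies. So any counterexample of this form must count uses of the witness. It must also let formulas *mention* the witness as often as they like.

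Quantitative Type Theory makes just this distinction [McBride 2016; Atkey 2018]. Atkey [2024] joins it to the payment scheme of Hofmann [1999], in which each constructor consumes a token $\Diamond$ and iterated steps have no access to outside tokens. We will write $t{\downarrow}$ for the right to use $t$ once as a witness. This right is worth one token for each binary digit of $t$.

## 3 Quantitative Arithmetic

Let $|x|$ be the binary length of $x$, with $|0|=0$, and let $\|\vec x\|=\max_i|x_i|$. Put $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$, so that $x\le\mathrm{tow}|x|$.

Our metatheory for formalised arguments is elementary arithmetic, $\mathsf{EA}=I\Delta_0+\exp$ [Hájek and Pudlák 1993]. We use these standard facts about it. It has induction for elementary predicates. It formalises syntax, satisfaction in finite structures with Tarski's clauses, and the soundness of first-order logic in such structures. It has a bounded definition of the graph of $\mathrm{tow}$, although it does not prove $\mathrm{tow}$ total.

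### 3.1 The Erased Fragment

The erased fragment is Peano Arithmetic without the totality of its operations. Its language $\mathcal L$ has $=$, $\le$, $0$, and relation symbols for the graphs of successor, addition, multiplication, $2^x$ and $\mathrm{tow}$. The classical theory $\mathsf F$ has the following axioms.

- **(F1)** The order is linear with least element $0$, every other element has an immediate predecessor, and successor means immediate successor.
- **(F2)** The other four symbols are graphs of partial functions satisfying their usual recursion equations. In each equation one side is defined exactly when the other is. The equations at $y+1$ are asserted when $y+1$ is defined.
- **(F3)** If $2^x$ is defined then $x\le 2^x$. If $2^{2^t}$ is defined and $x,y\le t$, then $x+1$, $x+y$, $xy$ and $2^x$ are defined and at most $2^{2^t}$.
- **(F4)** The least number principle holds for every $\mathcal L$-formula.

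Every finite segment $[0,m]$ is a model of $\mathsf F$, and $\mathsf{EA}$ proves this.

#### Specifications

A *specification* is a pair $\alpha=(\psi,c)$ of an $\mathcal L$-formula $\psi(\vec x)$ and a number $c$, its *margin*. It *holds* of $\vec n$ if

$$[0,\ \mathrm{tow}(\|\vec n\|+c)]\models\psi(\vec n).$$

We call $\|\vec n\|+c$ the *height* of this evaluation. If every quantifier of $\psi$ is bounded by a variable, the choice of segment is irrelevant, and we identify $\psi$ with $(\psi,0)$. In particular $x=y$, $z=x+y$ and $z=x\cdot y$ are specifications.

A *term* is a variable or a *literal*. The literals are the unary numerals $\overline n$ and the quotations $\ulcorner E\urcorner$, which name the codes of expressions $E$ (Section 3.3). For a literal $t$, we write $|t|$ for the length of the number it names. An *erased formula* is built from $\bot$ and atoms $\alpha(\vec t)$ using $\multimap$. Given values for its variables, it has a classical truth value.

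Let $H_c(\vec x,v)$ be the bounded $\mathcal L$-formula saying that $\vec x\le v$, and that there are consecutive $l_0,\dots,l_c\le v$ with $l_0=\|\vec x\|$ and $v=\mathrm{tow}(l_c)$. Here $\|\vec x\|$ is described as the least $l$ such that no number up to $\max\vec x$ equals $2^l$. The theory $\mathsf F$ proves that there is at most one such $v$.

The *rendering* $S^*$ of an erased formula $S$ reads $\multimap$ as classical implication and reads $\alpha(\vec x)$ as

$$\exists v\,\bigl(H_c(\vec x,v)\wedge\psi^{\le v}(\vec x)\bigr),$$

where $\psi^{\le v}$ has all quantifiers restricted to $[0,v]$. When we work in $\mathsf{EA}$, literals are rendered by numerals. A rendering has the correct truth value in every segment that contains the towers it mentions.

#### Certificates

Let $S$ be an erased formula without literals, with variables among $y$ and $\vec x=x_0,\dots,x_n$. A *certificate* for $S$ consists of a margin $e$, at least as large as every margin in $S$, and a first-order proof from $\mathsf F$ of

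$$\forall\vec x\,\Bigl(\bigwedge_{c\le e}\exists v\,H_c(\vec x,v)\ \to\ \exists y\le x_0\ S^*\Bigr).$$

The proof may use any classical reasoning. It only has to declare in advance how much room it needs.

### 3.2 The Affine Fragment

The formulas of $\mathsf{QA}$ are

$$A::=\alpha(\vec t)\ \mid\ t{\downarrow}\ \mid\ \bot\ \mid\ A\multimap A\ \mid\ \forall x\,A.$$

We put $\exists x\,A=\neg\forall x\,\neg A$ and $\Diamond=\overline1{\downarrow}$. Substitution avoids capture and does not enter quotations. The axioms are (L1)–(L4) and the following, where $z$ differs from $s$ and $t$.

$$
\begin{array}{ll}
\text{(Inst)} & \forall x\,A\multimap t{\downarrow}\multimap A[t/x]\\
\text{(Eq)} & s=t\multimap A[s/x]\multimap A[t/x]\\
\text{(Add)} & s{\downarrow}\multimap t{\downarrow}\multimap\exists z\,(z=s+t)\\
\text{(Mul)} & s{\downarrow}\multimap t{\downarrow}\multimap\exists z\,(z=s\cdot t)\\
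\text{(Cert)} & t_0{\downarrow}\multimap\exists y\,S[\vec t/\vec x],\quad\text{given a certificate for }S\\
\text{(Wit)} & \exists x\,S,\quad\text{given a literal }t\text{ such that }S[t/x]\text{ is a true closed erased formula}
\end{array}
$$

The literal in (Wit) is its *witness*. Its side condition is checked by evaluation, much as a type checker checks a conversion. The rules are modus ponens and

$$
\frac{B\multimap x{\downarrow}\multimap A}{B\multimap\forall x\,A}\ \text{(Gen)}
\qquad\qquad
\frac{A[\overline0/x]\qquad y=x+\overline1\multimap A\multimap A[y/x]}{A}\ \text{(Ind)}
$$

In (Gen), $x$ is not free in $B$. In (Ind), $y$ is fresh.

Derivations are trees. The *spend* of a derivation is the sum of $|t|$ over all its occurrences of (Wit), where $t$ is the witness. **Both premises of (Ind) must be derived with spend $0$.** This corresponds to the empty context in the branches of Atkey's iterators: a step that may be repeated any number of times must not draw on outside resources.

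### 3.3 Codes and Provability

All expressions, derivations included, are trees over a finite ranked alphabet. We write them in Polish notation, with each symbol a fixed-length block of bits that begins with $1$. The *code* of an expression is the number with this binary expansion. We identify derivations with their codes and write $\frown$ for concatenation.

Margins and variable indices are written in unary. Polish notation is self-delimiting, so a quotation $\ulcorner E\urcorner$ can be written as one quotation symbol followed by $E$ verbatim.

A node of a derivation lists the name of its rule, its conclusion, the parameters of the rule, and finally its subderivations. The parameters are the formulas, terms and certificate from which the instance is formed, with two exceptions: modus ponens lists none, and (Wit) lists only its witness. Material inside a quotation is data, and does not count as occurring in the derivation.

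**Lemma 3.1.** *Let $p$ have the shape of a derivation, with spend $k$. Then $k<|p|$. For every margin $c$ and literal $t$ occurring in $p$, we have $k+c\le|p|$ and $|t|+c\le|p|$.*

*Proof.* A literal $t$ occupies at least $|t|$ bits, and a margin $c$ at least $c$ bits. Distinct occurrences of literals and margins occupy disjoint parts of the code, and the rule names occupy further bits. ∎

**Lemma 3.2.** *For each elementary formula $R(\vec x,w)$ there is a specification $\alpha$ such that $\mathsf{EA}$ proves: if $w=\mathrm{tow}\|\vec x\|$, then $\alpha^*(\vec x)\leftrightarrow R(\vec x,w)$.*

*Proof.* Since $\vec x\le w$, all values of terms and bounded variables in $R$ lie below a fixed number $c$ of exponentials applied to $w$. Take margin $c$. Let $\psi$ assert $R(\vec x,\mathrm{tow}\|\vec x\|)$, with terms unnested into their graphs. ∎

By Lemma 3.1, every evaluation needed to check the (Wit) nodes of $p$ has height at most $|p|$. All other checks are syntactic. So "$p$ is a derivation of the formula with code $a$" is an elementary property of $p$, $a$ and any $w\ge\mathrm{tow}|p|$. It says that every node is correct, and $\mathsf{EA}$ proves it independent of the choice of $w$.

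Let $\mathrm{Prf}(p,a)$ be the specification that Lemma 3.2 provides for this property, and define

$$\Box A=\exists p\ \mathrm{Prf}(p,\ulcorner A\urcorner).$$

There is no circularity here, since the rules of $\mathsf{QA}$ do not mention $\mathrm{Prf}$.

## 4 Arithmetic and Provability

### 4.1 Moving Between the Fragments

**Lemma 4.1.** *The following hold, and only (d) adds to the spend.*

- *(a) $t{\downarrow},\,A[t/x]\vdash\exists x\,A$.*
- *(b) If $\Gamma,x{\downarrow},A\vdash C$, with $x$ not free in $\Gamma$ or $C$, then $\Gamma,\exists x\,A\vdash C$.*
- *(c) Every true closed erased formula is derivable.*
- *(d) For each literal $t$, the formula $t{\downarrow}$ is derivable with spend $|t|$.*

*Proof.* Part (a) is (Inst) for $\neg A$, with its hypotheses permuted. For (b), we have $\Gamma,\neg C\vdash x{\downarrow}\multimap\neg A$. Hence $\Gamma,\neg C\vdash\forall x\,\neg A$ by (Gen), and (L4) finishes the argument. For (c), use (Wit) with a dummy variable and witness $\overline0$, and then (b). For (d), (Wit) gives $\exists x\,(x=t)$, and (Eq) gives $x{\downarrow},x=t\vdash t{\downarrow}$. Apply (b). ∎

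The next lemma spares us from writing certificates by hand. Its proof is the cut argument familiar from Parikh [1971] and Wilkie and Paris [1987].

**Lemma 4.2 (Transfer).** *Let $S$ be an erased formula with variables among $y,\vec x$.*

- *(a) If $\mathsf{EA}$ proves $\exists y\le x_0\,S^*$ from the existence of $\mathrm{tow}\|\vec x\|$, then $x_0{\downarrow}\vdash\exists y\,S$.*
- *(b) If $y$ does not occur in $S$, and $\mathsf{EA}$ proves $S^*$ from the existence of $\mathrm{tow}\|\vec x\|$, then $\vdash S$.*

*Both derivations have spend $0$.*

*Proof.* For (a), suppose first that $S$ has no literals. We claim that it has a certificate. If not, completeness and compactness give a model $\mathfrak M$ of $\mathsf F$ with a tuple $\vec a$ such that $\exists y\le a_0\,S^*(y,\vec a)$ fails, while for every standard $c$ some $v_c$ satisfies $H_c(\vec a,v_c)$.

By (F2), $v_{c+1}=2^{v_c}$. Let $I$ be the initial segment of elements lying below some $v_c$. It contains $\vec a$, and by (F3) it is closed under successor, addition, multiplication and exponentiation. Bounded formulas are absolute between $I$ and $\mathfrak M$, so $I$ inherits their least number principle. Thus $I\models\mathsf{EA}$. The tower symbol satisfies its recursion equations in $I$, so by bounded induction it agrees with the definition used in $\mathsf{EA}$.

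As $\mathrm{tow}\|\vec a\|$ exists in $I$, some $b\le a_0$ satisfies $S^*(b,\vec a)$ in $I$. For each atom of $S$, the tower $v$ in its rendering exists in $I$ and is unique in $\mathfrak M$. The rest of the rendering is bounded. Hence $S^*(b,\vec a)$ holds in $\mathfrak M$, a contradiction. So a certificate exists, and (Cert) applies.

If $S$ contains a literal $t$ naming $n$, replace it by a fresh variable $z$ and prefix the hypothesis $\mathrm{Is}_n(z)$, a bounded formula defining $n$. The assumption on $\mathsf{EA}$ is preserved. After doing this for every literal, use the instance of (Cert) that substitutes the literals back. Discharge each $\mathrm{Is}_n(t)$ by Lemma 4.1(c).

For (b), take $x_0$ fresh and use the instance of (Cert) with $t_0=\overline0$. The formula $\overline0{\downarrow}$ has spend $0$, and Lemma 4.1(b) removes the dummy quantifier. ∎

### 4.2 How Much Arithmetic?

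**Proposition 4.3.** *$\mathsf{QA}$ proves $\forall x\forall y\exists z\,(z=x+y)$, $\forall x\forall y\exists z\,(z=x\cdot y)$, and the other axioms of Robinson's arithmetic in relational form. It proves every true $\Sigma_1$ sentence and every $\Pi_1$ theorem of $\mathsf{EA}$, reading bounded matrices as specifications.*

*Proof.* Totality of addition and multiplication follows from (Add), (Mul) and (Gen). Totality of successor also uses $\vdash\Diamond$. The existence of predecessors follows from Lemma 4.2(a). Universal statements follow from Lemma 4.2(b) and (Gen), and true $\Sigma_1$ sentences are instances of (Wit). ∎

**Proposition 4.4.** *Read $t{\downarrow}$ as true and atoms as their renderings. Then every theorem of $\mathsf{QA}$ plus contraction is a theorem of Peano Arithmetic. Conversely, $\mathsf{QA}$ plus contraction proves every theorem of Peano Arithmetic, written in relational form.*

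*Proof.* Peano Arithmetic proves the axioms of $\mathsf F$ and the totality of $\mathrm{tow}$, so it proves each instance of (Cert). It proves each instance of (Wit) by evaluation. The remaining axioms and rules are immediate.

For the converse, (Add), (Eq) and the uniqueness of sums give

$$y=x+\overline1,\ x{\downarrow},\ \Diamond\ \vdash\ y{\downarrow}$$

with spend $0$. With contraction, this yields the step premise of (Ind) for the formula $\Diamond\multimap x{\downarrow}$. So $\Diamond\vdash x{\downarrow}$ with spend $0$. Since $\vdash\Diamond$, we get $\vdash x{\downarrow}$, and the quantifier rules become the classical ones.

To obtain the induction axiom for $A$, let $P$ be the conjunction of its base case and its universally quantified step. Apply (Ind) to $\Diamond\multimap P\multimap A$. Its premises have spend $0$, because the hypothesis $\Diamond$ now pays for every instantiation. Proposition 4.3 supplies the other axioms. ∎

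In particular, every theorem of $\mathsf{QA}$ is true in the standard model, and $\mathsf{QA}$ is consistent.

### 4.3 The Derivability Conditions

**Proposition 4.5.** *The operator $\Box$ satisfies (D1), (D2) and (D3) in $\mathsf{QA}$.*

*Proof.* **(D1)** If $p$ derives $A$, then $\Box A$ is an instance of (Wit) with witness $\ulcorner p\urcorner$.

**(D2)** There is a fixed string $h$ such that $h^\frown p^\frown q$ is the derivation of $B$ by modus ponens from derivations $p$ of $A\multimap B$ and $q$ of $A$. Since $2^{|p|}\le2p$ and $2^{|q|}\le 2q$, this code is at most $npq$, where $n=2^{|h|+2}$. Let $S$ be

$$\mathrm{Prf}(p,\ulcorner A\multimap B\urcorner)\multimap\mathrm{Prf}(q,\ulcorner A\urcorner)\multimap u=p\cdot q\multimap z=\overline n\cdot u\multimap\mathrm{Prf}(r,\ulcorner B\urcorner).$$

Given $\mathrm{tow}\|z,p,q,u\|$, $\mathsf{EA}$ proves that some $r\le z$ satisfies $S^*$. If the four hypotheses hold, take $r=h^\frown p^\frown q$, whose nodes are those of $p$ and $q$ together with one correct modus ponens. Otherwise take $r=0$. By Lemma 4.2, $z{\downarrow}\vdash\exists r\,S$.

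Now assume $\Box(A\multimap B)$ and $\Box A$. Unpacking them gives $p{\downarrow}$, $q{\downarrow}$ and the first two hypotheses of $S$. By (Mul), we exchange $p{\downarrow}$ and $q{\downarrow}$ for $u{\downarrow}$ with $u=p\cdot q$. Lemma 4.1(d) supplies $\overline n{\downarrow}$, and (Mul) exchanges it and $u{\downarrow}$ for $z{\downarrow}$ with $z=\overline n\cdot u$. From $z{\downarrow}$ we obtain $r{\downarrow}$ and $S$. Applying $S$ to its four hypotheses and repacking $r$ gives $\Box B$. No hypothesis has been used twice.

**(D3)** There is a fixed string $h'$ such that $h'^\frown p$ is the single (Wit) node with conclusion $\Box A$ and witness $\ulcorner p\urcorner$. Its code is at most $n'p$, where $n'=2^{|h'|+1}$. Let $S'$ be

$$\mathrm{Prf}(p,\ulcorner A\urcorner)\multimap z=\overline{n'}\cdot p\multimap\mathrm{Prf}(r,\ulcorner\Box A\urcorner).$$

Work in $\mathsf{EA}$, given $\mathrm{tow}\|z,p\|$, and assume the two hypotheses. Then $p$ is a well-formed expression, so it can be quoted. The side condition on the node $h'^\frown p$ is that the specification $\mathrm{Prf}$ holds of $p$ and the code of $A$. By Tarski's clauses for the fixed formula in $\mathrm{Prf}$, this is equivalent to the first hypothesis. So $r=h'^\frown p\le z$ is a derivation of $\Box A$. If a hypothesis fails, take $r=0$.

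Lemma 4.2 gives $z{\downarrow}\vdash\exists r\,S'$. We finish as for (D2), with a single use of (Mul). ∎

**Proposition 4.6.** *For every formula $B(y)$ with only $y$ free, there is a sentence $G$ such that $G\vdash B(\ulcorner G\urcorner)$ and $B(\ulcorner G\urcorner)\vdash G$.*

*Proof.* By Lemma 3.2, let $\mathrm{Diag}(x,y)$ specify that $x$ is the code of a formula $C$ and $y$ is the code of $C[\ulcorner C\urcorner/x]$. Take

$$C=\exists y\,(\mathrm{Diag}(x,y)\otimes B(y)),\qquad G=C[\ulcorner C\urcorner/x].$$

Lemma 4.2(b) gives $\mathrm{Diag}(\ulcorner C\urcorner,y)\vdash y=\ulcorner G\urcorner$, so the first claim follows by (Eq) and Lemma 4.1(b). For the second, Lemma 4.1 provides both $\mathrm{Diag}(\ulcorner C\urcorner,\ulcorner G\urcorner)$ and $\ulcorner G\urcorner{\downarrow}$. ∎

## 5 Soundness via Potentials

The standard model shows that $\mathsf{QA}$ is consistent, but it is of no use inside $\mathsf{QA}$. We need a model no larger than the derivation being checked.

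In the realisability models of Dal Lago and Hofmann [2011] and Atkey [2024], an implication has enough potential if adding it to any potential sufficient for the premise gives one sufficient for the conclusion. We keep this clause, with natural numbers as potentials. We omit the machine values, since running time is not our concern, and we cap the total potential.

### 5.1 The Model

Fix a *budget* $M$. An *environment* $\rho$ maps variables to numbers of length at most $M$. Write $t^\rho$ for the value of a term, and $a\mathbin{\dot-}b=\max(0,a-b)$. Each formula has a *cost* in $\{0,\dots,M+1\}$, where $M+1$ means that it is unaffordable:

$$
\begin{aligned}
[\![\alpha(\vec t)]\!]\rho&=0\text{ if }\alpha\text{ holds of }\vec t^{\,\rho},\text{ and }M+1\text{ otherwise}\\
[\![t{\downarrow}]\!]\rho&=\min(|t^\rho|,\ M+1)\\
[\![\bot]\!]\rho&=M+1\\
[\![A\multimap B]\!]\rho&=[\![B]\!]\rho\mathbin{\dot-}[\![A]\!]\rho\\
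[\![\forall x\,A]\!]\rho&=\max_{|n|\le M}\bigl([\![A]\!]\rho[x\mapsto n]\mathbin{\dot-}|n|\bigr)
\end{aligned}
$$

Four facts follow directly from the definition.

1. The formula $A_1\multimap\cdots\multimap A_n\multimap B$ costs $[\![B]\!]\rho\mathbin{\dot-}\sum_i[\![A_i]\!]\rho$.
2. An erased formula costs $0$ if it is true and $M+1$ if it is false.
3. The cost of $\exists x\,A$ is the least value of $|n|+[\![A]\!]\rho[x\mapsto n]$ over $|n|\le M$, capped at $M+1$.
4. Costs depend on terms only through their values. In particular, $[\![A[t/x]]\!]\rho=[\![A]\!]\rho[x\mapsto t^\rho]$ whenever $|t^\rho|\le M$.

### 5.2 Soundness

**Theorem 5.1.** *If $A$ has a derivation with spend $k\le M$, then $[\![A]\!]\rho\le k$ for every environment $\rho$.*

*Proof.* We use induction on the derivation. Every axiom other than (Wit) must be shown to cost $0$. By fact 1, this is automatic if the costs of its hypotheses add up to more than $M$.

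*(L1)–(L4).* Write $a,b,c$ for the costs of $A,B,C$. For (L1), we have $c\le a+(b\mathbin{\dot-}a)+(c\mathbin{\dot-}b)$. Axioms (L2) and (L3) follow from fact 1. For (L4), $\neg\neg A$ costs $a$.

*(Inst).* We may assume $|t^\rho|\le M$. Then $[\![A[t/x]]\!]\rho\le[\![\forall x\,A]\!]\rho+|t^\rho|$, by fact 4.

*(Eq).* We may assume that $s=t$ is true. Apply fact 4.

*(Add), (Mul).* We may assume $|s^\rho|+|t^\rho|\le M$. The sum and the product both have length at most $|s^\rho|+|t^\rho|$. Apply fact 3.

*(Cert).* We may assume $|t_0^\rho|\le M$. Let $\vec n=\vec t^{\,\rho}$, and let $e$ be the margin of the certificate. The segment $[0,\mathrm{tow}(\|\vec n\|+e)]$ is a model of $\mathsf F$ in which the certificate's hypotheses hold of $\vec n$. So it contains some $b\le n_0$ satisfying $S^*(b,\vec n)$. It also contains every tower mentioned in this rendering, so $S$ is true of $b,\vec n$. By facts 2 and 3, the existential formula costs at most $|b|\le|n_0|$.

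*(Wit).* The witness has length $k\le M$, so facts 2 and 3 bound the cost by $k$.

*Modus ponens.* We have $[\![B]\!]\rho\le[\![A]\!]\rho+[\![A\multimap B]\!]\rho$, and the spends of the two subderivations add.

*(Gen).* For every $n$ with $|n|\le M$, the premise gives $[\![A]\!]\rho[x\mapsto n]\mathbin{\dot-}|n|\le[\![B]\!]\rho+k$. Take the maximum over $n$.

*(Ind).* Both premises have spend $0$, so they cost $0$ in every environment. The first gives $[\![A]\!]\rho[x\mapsto0]=0$. The second, at $x\mapsto n$ and $y\mapsto n+1$, gives $[\![A]\!]\rho[x\mapsto n+1]\le[\![A]\!]\rho[x\mapsto n]$ whenever $|n+1|\le M$. Hence $A$ costs $0$ at every value of $x$. ∎

The model shows what has been given up. Although multiplication is total, $\mathsf{QA}$ does not prove $\forall x\exists z\,(z=x\cdot x)$. With budget $2j+1$, the instance $x=2^j$ makes this sentence cost at least $j$, and $j$ can exceed the spend of any proposed derivation.

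## 6 Internalising Soundness

### 6.1 The Consistency Proof

**Lemma 6.1.** *$\mathsf{EA}$ proves that if $\mathrm{tow}|p|$ exists, then $p$ is not a derivation of $\bot$.*

*Proof.* Work in $\mathsf{EA}$. Let $p$ be a derivation with spend $k$, let $w=\mathrm{tow}|p|$, and take the budget $M=k$. We check that the proof of Theorem 5.1 for $p$ uses only objects that are elementary in $p$ and $w$.

First consider the atoms of formulas occurring in $p$. Each argument is either a variable, whose value has length at most $k$, or a literal of $p$. By Lemma 3.1, every such atom is evaluated at height at most $|p|$, and hence in a segment of $[0,w]$.

The same bound applies to the segment used in the (Cert) case, since the margin $e$ and the terms $\vec t$ occur in $p$. In that case we use the soundness of first-order logic in a finite segment, the truth of the axioms of $\mathsf F$ there, and the correctness of renderings. The last of these is an induction on formulas, comparing satisfaction in a segment with relativised satisfaction in a larger one. All three are available in $\mathsf{EA}$.

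There are at most $2^{|p|^2}$ environments for the variables of $p$. So the table of costs of all subformulas occurring in $p$, in all environments, is elementary in $p$ and $w$. Facts 1–4, the induction over the nodes of $p$, and the inner induction in the (Ind) case concern only this table and the satisfaction relations above. They are therefore elementary inductions.

It follows that the conclusion of $p$ costs at most $k$. But $\bot$ costs $k+1$. ∎

**Theorem 6.2.** *The theory $\mathsf{QA}$ is recursively axiomatised, its theorems are true, and it proves the axioms of Robinson's arithmetic. Its provability predicate satisfies (D1)–(D3), the diagonal lemma holds, and*

$$\mathsf{QA}\vdash\neg\Box\bot.$$

*Proof.* Only the last claim remains, by Section 3.3 and Propositions 4.3–4.6. By Lemmas 3.2 and 6.1, $\mathsf{EA}$ proves $\neg\mathrm{Prf}^*(p,\ulcorner\bot\urcorner)$ from the existence of $\mathrm{tow}|p|$. Lemma 4.2(b) gives $\mathrm{Prf}(p,\ulcorner\bot\urcorner)\vdash\bot$. Lemma 4.1(b) then gives $\Box\bot\vdash\bot$. ∎

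We can now see where Gödel's argument stops. For the Gödel sentence $G$, Proposition 2.1 shows that $\mathsf{QA}$ proves $\neg(\Box G\otimes\Box G)$. It does not prove $\neg\Box G$, since it would then prove $G$ and $\Box G$. The theory can refute two copies of a proof of $G$, but not one.

Theorem 6.2 also holds with Łukasiewicz logic in place of affine logic. The additional axiom $((A\multimap B)\multimap B)\multimap(B\multimap A)\multimap A$ costs $0$, because $b\mathbin{\dot-}(b\mathbin{\dot-}a)=\min(a,b)$. Nothing else in the proof changes.

### 6.2 Stronger Theories

The phenomenon does not depend on having few universal theorems. Following Willard [2001], we can have as many as we like by allowing an axiom that refers to the theory containing it.

**Theorem 6.3.** *Let $U$ be a consistent classical theory containing $\mathsf{EA}$, with an elementary proof predicate. There is a recursively axiomatised extension $\mathsf{QA}_U$ of $\mathsf{QA}$, all of whose theorems are true, that proves every $\Pi_1$ theorem of $U$. Its provability predicate $\Box_U$ satisfies (D1)–(D3), the diagonal lemma holds, and $\mathsf{QA}_U\vdash\neg\Box_U\bot$.*

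*Proof.* For each ternary specification $\alpha$, let $T_\alpha$ extend $\mathsf{QA}$ by two kinds of axiom, both with spend $0$:

- every bounded formula $\psi(\vec x)$, given a $U$-proof of $\forall\vec x\,\psi$;
- the sentence $\neg\exists p\ \alpha(p,\ulcorner\bot\urcorner,\ulcorner\alpha\urcorner)$.

As in Section 3.3, there is a ternary specification $\pi(p,a,z)$ saying that $z$ codes some $\alpha$ and that $p$ is a $T_\alpha$-derivation of $a$. Put $\mathsf{QA}_U=T_\pi$ and $\Box_UA=\exists p\ \pi(p,\ulcorner A\urcorner,\ulcorner\pi\urcorner)$. The second new axiom is then $\neg\Box_U\bot$. The proofs of Propositions 4.5 and 4.6 apply unchanged, since modus ponens and (Wit) are coded as before.

Suppose that $\mathsf{QA}_U$ is inconsistent. Let $p$ be a shortest derivation of $\bot$, let $k$ be its spend, and take budget $k$. The first kind of new axiom costs $0$, because a consistent extension of $\mathsf{EA}$ proves only true $\Pi_1$ sentences. As $k<|p|$, no number of length at most $k$ is a derivation of $\bot$. So the second new axiom also costs $0$.

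The proof of Theorem 5.1 now gives $k+1=[\![\bot]\!]\le k$, which is absurd. Hence $\mathsf{QA}_U$ is consistent. All its axioms are therefore true, and its rules preserve truth. ∎

## 7 Related and Future Work

We have given an arithmetic in which the second incompleteness theorem fails although its usual hypotheses on the provability predicate all hold. We now record where the ingredients come from and what remains to be done.

### 7.1 Related Work

*Self-reference without contraction.* The closest work is that of Beklemishev and Shamkanov [2016], who identified the role of contraction and raised the problem. Theorem 6.2 goes beyond their example in two ways: its provability operator is an arithmetised proof predicate, and the consistency statement is actually proved. Dropping contraction is also a known way to make naive comprehension consistent; Terui [2026] gives a recent account.

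*Theories that prove their own consistency.* Feferman [1960] obtained provable consistency statements by altering the description of the axioms, at the price of a derivability condition. Pudlák [1985] showed that the second incompleteness theorem holds for all consistent classical theories interpreting Robinson's arithmetic, even on definable cuts.

Willard [2001] avoids the theorem by dropping totality axioms and adding a self-referential axiom. Our Theorem 6.3 adapts his argument about a shortest inconsistency. Pakhomov [2019] found a natural classical example without such an axiom. We owe to him the idea of letting the erased fragment reason inside a finite structure whose size is a tower determined by the proof. The new feature of $\mathsf{QA}$ is that it has total addition and multiplication, modus ponens, and all three derivability conditions at once.

*Paying for data.* Tokens are due to Hofmann [1999]; see Glover and Hoffmann [2026] for a modern treatment. Aehlig et al. [2004] built an arithmetic with tokens in order to extract polynomial-time programs. The combination we use, of an unrestricted erased fragment, paid construction and a semantics of potentials, is taken from Atkey [2024]. We make no claim about the running time of proofs in $\mathsf{QA}$.

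*Feasible numbers.* For a fixed budget, our costs form a finite Łukasiewicz algebra, and $t{\downarrow}$ says, to some degree, that $t$ is small. This recalls the feasibility predicate of Parikh [1971] and the treatment of the sorites paradox by Hájek and Novák [2003]. Here every numeral is provably available, and the theory is true in the standard model.

### 7.2 Future Work

*Feasible proof checking.* Derivations in $\mathsf{QA}$ are checkable by a primitive recursive procedure, but (Wit) can require a tower of exponentials. Some form of evaluation is important for (D3), which needs the quotation of a proof to be only a constant longer than the proof. We do not know whether Theorem 6.2 holds for a system with polynomial-time proof checking.

*Sharing.* Our consistency statement concerns derivations written as trees. Allowing a lemma to be cited twice would give the same theorems, but it would let a derivation spend more than its length, so Lemma 3.1 would fail. We claim nothing about the consistency statement for that presentation.

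*Reflection.* Consistency is the instance $A=\bot$ of the reflection principle $\Box A\multimap A$. If some extension of $\mathsf{QA}$ proved every instance for its own provability predicate, that predicate would obey the laws of an affine version of S4. The budget argument of Theorem 6.3 does not directly extend to this case.
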